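# Reversible and irreversible quantum Zeno dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Zeno limit of position measurements on a half-line for every translation-invariant Hamiltonian, with no assumption of lower-boundedness. One integral of the dispersion relation decides whether a Zeno dynamics exists. For locally bounded dispersion relations, two more integrals decide whether it is a unitary group, a semigroup of isometries or a dissipative semigroup. Polynomial Hamiltonians are also solved in an interval, where the limit is unitary exactly for even degree.

## 1. Introduction

When a quantum system is asked very often whether it lies in a given subspace, transitions out of that subspace are suppressed [1, 2], while the motion inside it goes on. Facchi, Gorini, Marmo, Pascazio and Sudarshan [3] studied this "Zeno dynamics" for position measurements on an interval and on a half-line. They argued that $p^2/2m$ and $p^2+p$ yield unitary groups with Dirichlet conditions, and noticed that $H=p$ does not. They asked whether a lower-bounded Hamiltonian always gives a group, and whether a proper semigroup, with a maximal symmetric generator for instance, can arise.

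Later work has concentrated on lower-bounded Hamiltonians. The Dirichlet limit was analyzed by stationary phase in [4]. Exner and Ichinose [5] considered $H\ge0$ and any subspace in which the states of finite energy are dense. They proved convergence, in mean square over time, to the unitary group of the compressed quadratic form. Convergence at every time is stated in [6] under the same hypotheses. Our proofs use neither result.

Without a lower bound, the earlier results known to us are examples: translations and other self-adjoint dilations, for which the measurements do not alter the motion in the subspace [7], and counterexamples to convergence [8].

Here we drop the lower bound and give necessary and sufficient conditions, for the whole class $H=h(p)$ on the half-line, for the existence of the Zeno dynamics (Theorem 1) and for its reversibility (Theorem 2 and Eq. (4.5)). We then find the Zeno Hamiltonian of every polynomial $h$ in an interval (Theorem 3). The examples of [3] are special cases.

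## 2. The Zeno limit and its resolvent

Let $h$ be a real measurable function, $p=-i\partial$, $H=h(p)$ and $U(t)=e^{-itH}$ in $L^2(\mathbb R)$. Let $E$ be the projection onto $\mathcal H_E=L^2(A)$, where $A$ is an interval. Scalar products are antilinear in the first entry. After $N$ successful measurements in a time $T$, the evolution operator in $\mathcal H_E$ is

$$V_N(T)=C_{T/N}^{\,N},\qquad C_\tau=EU(\tau)E. \tag{2.1}$$

The survival probability of a unit vector $f$ is $\|V_N(T)f\|^2$. Misra and Sudarshan [2] assume that $H$ is bounded below, that $\mathcal V(T)=\lim_N V_N(T)$ exists, and that $\mathcal V(T)\to E$ as $T\to0$. We assume none of this.

For $\lambda>0$, define in $\mathcal H_E$

$$R_\tau(\lambda)=\tau\sum_{n\ge0}e^{-\lambda n\tau}C_\tau^n=[E\sigma_\tau(p)E]^{-1},\qquad \sigma_\tau(k)=\frac{1-e^{-\tau(\lambda+ih(k))}}{\tau}. \tag{2.2}$$

Put $\lambda_\tau=(1-e^{-\lambda\tau})/\tau$. Then $\sigma_\tau\to\lambda+ih$ pointwise as $\tau\to0$, and

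$$\lambda_\tau\le \mathrm{Re}\,\sigma_\tau\le|\sigma_\tau|\le|\lambda+ih|. \tag{2.3}$$

In particular, $\lambda_\tau R_\tau$ is a contraction and

$$\lambda_\tau\|R_\tau f\|^2\le \mathrm{Re}\langle f,R_\tau f\rangle. \tag{2.4}$$

The following variant of Chernoff's theorem [9] holds for any family of contractions $C_\tau$.

**Lemma 1.** *Let $\mathcal V(T)=e^{-iTH_Z}$, $T\ge0$, be a strongly continuous contraction semigroup, and let $R(\lambda)=(\lambda+iH_Z)^{-1}$.*

*(a) If $R_\tau(\lambda)\to R(\lambda)$ weakly for all $\lambda>0$, then $V_N(T)\to\mathcal V(T)$ weakly. If $\mathcal V$ is isometric, the convergence is strong.*

*(b) If $R_\tau(\lambda)\to R(\lambda)$ strongly for one $\lambda>0$, then $V_N(T)\to\mathcal V(T)$ strongly.*

*In both cases the convergence is uniform for bounded $T$.*

*Proof.* It suffices to treat $C_\tau^{\lfloor t/\tau\rfloor}$ as $\tau\to0$. We have

$$(1-C_\tau)R_\tau=\tau(1-\lambda_\tau C_\tau R_\tau), \tag{2.5}$$

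whose norm is at most $2\tau$. Hence, with $Y=\lambda_\tau R_\tau(\lambda)$,

$$\|C_\tau^{n+j}f-C_\tau^nf\|\le2\|Yf-f\|+2j\tau\lambda\|f\| .$$

In case (a), $\limsup_{\tau\to0}\|Yf-f\|^2\le2\,\mathrm{Re}\langle f,f-\lambda R(\lambda)f\rangle$, which is small for large $\lambda$. The functions $t\mapsto\langle g,C_\tau^{\lfloor t/\tau\rfloor}f\rangle$ are therefore asymptotically equicontinuous. Their Laplace transforms $(\lambda_\tau/\lambda)\langle g,R_\tau(\lambda)f\rangle$ converge to $\langle g,R(\lambda)f\rangle$. The Arzelà–Ascoli theorem gives locally uniform convergence to $\langle g,\mathcal V(t)f\rangle$. If $\mathcal V$ is isometric, use in addition

$$\|C_\tau^nf-\mathcal V(t)f\|^2\le2\|f\|^2-2\,\mathrm{Re}\langle\mathcal V(t)f,C_\tau^nf\rangle$$

and the compactness of bounded stretches of the orbit of $f$.

In case (b), every $u=R(\lambda)f\in D(H_Z)$ is the limit of $u_\tau=R_\tau f$, and (2.5) gives $\tau^{-1}(1-C_\tau)u_\tau\to iH_Zu$. This property is equivalent to strong, locally uniform convergence of $C_\tau^{\lfloor t/\tau\rfloor}$ to $\mathcal V(t)$ [10, Chapter 1, Theorem 6.5]. ∎

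## 3. Evolution on the half-line

In this section and the next, $A=(0,\infty)$. The states $e_a(x)=e^{-ax}$, $a>0$, span a dense subspace of $\mathcal H_E$. Put

$$w_{ab}(k)=\frac1{2\pi}\left[\frac1{b-ik}+\frac1{a+ik}\right]=\frac{a+b}{2\pi(b-ik)(a+ik)},\qquad\int w_{ab}\,dk=1,$$

and

$$I(h)=\int\frac{\log(1+|h(k)|)}{1+k^2}\,dk. \tag{3.1}$$

**Theorem 1.** *Let $h$ be any real measurable function.*

*(a) If $I(h)<\infty$, then $V_N(T)$ converges weakly, uniformly for bounded $T\ge0$, to a strongly continuous contraction semigroup $\mathcal V(T)=e^{-iTH_Z}$. The Zeno Hamiltonian $H_Z$ extends $EHE$ and is determined by*

$$\langle e_b,(\lambda+iH_Z)^{-1}e_a\rangle=\frac1{a+b}\exp\left\{-\int\log[\lambda+ih(k)]\,w_{ab}(k)\,dk\right\}. \tag{3.2}$$

*(b) If $I(h)=\infty$ and the weak limit of $V_N(T)$ exists for almost every $T>0$, then this limit is zero for almost every $T$. In particular, no Zeno limit is continuous at $T=0$.*

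All logarithms are principal values. For example, $h=\exp|p|^\alpha$ has a Zeno dynamics if $0<\alpha<1$ and has none if $\alpha\ge1$.

The starting point is the classical Wiener–Hopf formula, known for random walks as the Spitzer–Baxter identity [11] and for Toeplitz operators from [12]. We prove the version that we need.

**Lemma 2.** *If $F$ is measurable and $\|F\|_\infty<1$, then*

$$\langle e_b,[1-EF(p)E]^{-1}e_a\rangle=\frac1{a+b}\exp\left\{-\int\log(1-F)\,w_{ab}\,dk\right\}. \tag{3.3}$$

*Proof.* Let first $F\in C_c^\infty$. Then $\log[1-F(p)]$ is the convolution with a Schwartz function $G$. Let $B_\pm$ be the convolutions with the restrictions of $G$ to $\pm x>0$. Since $B_+E=EB_+E$ and $EB_-=EB_-E$, we have in $\mathcal H_E$

$$1-EF(p)E=e^{EB_-E}\,e^{EB_+E}.$$

Moreover, $EB_-e_a=\gamma_-e_a$ and $EB_+^*e_b=\bar\gamma_+e_b$, where

$$\gamma_-=\int_{-\infty}^0G(x)e^{ax}dx,\qquad\gamma_+=\int_0^\infty G(x)e^{-bx}dx .$$

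The left side of (3.3) is thus $e^{-\gamma_+-\gamma_-}/(a+b)$, and $\gamma_++\gamma_-=\int\log(1-F)\,w_{ab}\,dk$ by Fourier inversion.

A general $F$ is an almost everywhere limit of $C_c^\infty$ functions bounded by $\|F\|_\infty$. The Neumann series and dominated convergence carry (3.3) to the limit. ∎

Choosing $F=e^{-\tau(\lambda+ih)}$ gives an exact expression at finite measurement frequency:

$$\langle e_b,R_\tau(\lambda)e_a\rangle=\frac1{a+b}\exp\left\{-\int\log\sigma_\tau\;w_{ab}\,dk\right\}. \tag{3.4}$$

*Proof of Theorem 1(a).* By (2.3), $|\log\sigma_\tau|\le\mathrm{const}+\log(1+|h|)$ for small $\tau$. Dominated convergence shows that $R_\tau(\lambda)$ converges weakly to an operator $R(\lambda)$ whose matrix elements are the right side of (3.2), with $\|R(\lambda)\|\le1/\lambda$. By Vitali's theorem, $R$ extends analytically to $\mathrm{Re}\,\lambda>0$.

A weak limit of resolvents need not be a resolvent, so this has to be checked. For $\mathrm{Re}\,z>0$, define

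$$q_\pm(z)=\exp\left\{\frac1{2\pi}\int\log[\lambda+ih(k)]\left[\frac1{z\mp ik}\mp\frac{ik}{1+k^2}\right]dk\right\}. \tag{3.5}$$

These functions have finite, nonzero boundary values almost everywhere (see [13] for the facts on analytic functions used here). Since $q_+(z)q_-(\bar z)$ is the exponential of the Poisson integral of $\log(\lambda+ih)$,

$$q_+(ik)\,q_-(-ik)=\lambda+ih(k). \tag{3.6}$$

The right side of (3.2) equals $[(a+b)q_+(b)q_-(a)]^{-1}$. By analytic continuation, the Laplace transforms $\tilde u(z)=\int_0^\infty e^{-zx}u(x)\,dx$ of $Re_a$ and $R^*e_b$ are

$$\widetilde{Re_a}(z)=\frac1{(a+z)\,q_+(z)\,q_-(a)},\qquad\widetilde{R^*e_b}(z)=\frac1{(b+z)\,\overline{q_-(\bar z)}\;\overline{q_+(b)}}. \tag{3.7}$$

Plancherel's theorem and (3.6) give

$$\langle R^*e_b,Re_a\rangle=\langle e_b,Re_a\rangle\int\frac{w_{ab}}{\lambda+ih}\,dk=-\frac d{d\lambda}\langle e_b,Re_a\rangle .$$

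Thus $R'=-R^2$ and $R^{(n)}=(-1)^nn!\,R^{n+1}$. Summing the Taylor series yields

$$R(\lambda)-R(\lambda')=(\lambda'-\lambda)R(\lambda)R(\lambda')$$

for $\lambda'$ near $\lambda$, and by analyticity for all $\lambda,\lambda'>0$.

As $\lambda\to\infty$, $\int\log(1+ih/\lambda)\,w_{ab}\,dk\to0$. Hence the contractions $\lambda R(\lambda)$ tend to $1$ weakly, and therefore strongly. By the Hille–Yosida theorem, $R(\lambda)=(\lambda+iH_Z)^{-1}$, where $e^{-iTH_Z}$ is a strongly continuous contraction semigroup. Lemma 1(a) now applies.

Finally, if $u\in D(H)\cap\mathcal H_E$, then $E\sigma_\tau(p)u\to(\lambda+iEH)u$ in norm. Applying $R_\tau$ gives $u=R(\lambda)(\lambda+iEH)u$, so $H_Zu=EHu$. ∎

*Proof of Theorem 1(b).* Take $a=b$ in (3.4). Since $w_{aa}>0$, Fatou's lemma gives $\langle e_a,R_\tau e_a\rangle\to0$. By (2.4), $R_\tau(\lambda)\to0$ strongly for every $\lambda>0$. On the other hand, substituting $T=n\tau$ in (2.2) gives

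$$\int_\varepsilon^{2\varepsilon}\langle g,R_\tau f\rangle\frac{d\tau}\tau=\varepsilon\langle g,f\rangle+\int_0^\infty e^{-\lambda T}\sum_{T/2\varepsilon\le n\le T/\varepsilon}\frac{\langle g,V_n(T)f\rangle}{n}\,dT .$$

The sum is uniformly bounded. As $\varepsilon\to0$, it tends to $\log2\,\langle g,\mathcal V(T)f\rangle$ wherever the weak limit $\mathcal V(T)$ exists. The Laplace transform of $\langle g,\mathcal V(T)f\rangle$ therefore vanishes. ∎

## 4. The problem of reversibility

For $H=p$, the state moves away from the origin and the Zeno evolution is an isometric shift. For $H=-p$, it moves towards the origin and is absorbed. To see how much of this survives for a general $h$, put $s_+=\max(s,0)$ and

$$J_\pm(h)=\int_{|k|>1}\frac{dk}{|k|\,\bigl[1+(\pm h(k)\,\mathrm{sgn}\,k)_+\bigr]}. \tag{4.1}$$

At each $k$ one of the two integrands equals $1/|k|$, so at most one of $J_\pm$ is finite.

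**Theorem 2.** *Let $h$ be locally bounded, with $I(h)<\infty$. Exactly one of the following holds.*

*(i) $J_+=J_-=\infty$. Then $H_Z$ is self-adjoint, the Zeno dynamics is a unitary group, and $V_N(T)\to\mathcal V(T)$ strongly.*

*(ii) $J_+<\infty$. Then $H_Z$ is maximal symmetric, with deficiency indices $0$ and $1$, and $V_N(T)\to\mathcal V(T)$ strongly. The survival probability tends to one, but the isometries $\mathcal V(T)$, $T>0$, are not invertible.*

*(iii) $J_-<\infty$. Then $\mathcal V^*$ is as in (ii), and there is a nonzero linear functional $\ell$ on $D(H_Z)$ such that*

$$\frac d{dT}\|\mathcal V(T)u\|^2=-|\ell(\mathcal V(T)u)|^2,\qquad u\in D(H_Z). \tag{4.2}$$

*Proof.* Fix $\lambda>0$, write $R=R(\lambda)$, and consider

$$\Delta=R+R^*-2\lambda R^*R\ge0 .$$

For $u=Rf$, we have $\langle f,\Delta f\rangle=-\frac d{dT}\|\mathcal V(T)u\|^2\big|_{T=0}$. Thus $\mathcal V$ is isometric exactly when $\Delta=0$. We first compute $\Delta$ without using local boundedness.

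Let $\theta(k)=\arctan[h(k)/\lambda]$. By (3.5),

$$M(z):=\frac{\overline{q_-(\bar z)}}{q_+(z)}=\exp\left\{-\frac i\pi\int\theta(k)\left[\frac1{z-ik}-\frac{ik}{1+k^2}\right]dk\right\}. \tag{4.3}$$

The argument of $M$ is minus the Poisson integral of $\theta$, so $\mathrm{Re}\,M>0$ in the right half-plane. The Herglotz representation provides a positive measure $\mu$ and a number $\beta=\lim_{y\to\infty}M(y)/y\ge0$ such that

$$\frac{M(b)+\overline{M(a)}}{a+b}=\beta+\frac1\pi\int\frac{d\mu(k)}{(b-ik)(a+ik)}. \tag{4.4}$$

The absolutely continuous part of $\mu$ has density $\mathrm{Re}\,M(ik)$, which equals $\lambda/|q_+(ik)|^2$ by (3.6).

Now (3.7) gives

$$\overline{q_-(b)}\,q_-(a)\,\langle e_b,(R+R^*)e_a\rangle=\frac{M(b)+\overline{M(a)}}{a+b},$$

$$\overline{q_-(b)}\,q_-(a)\;2\lambda\langle Re_b,Re_a\rangle=\frac1\pi\int\frac{\lambda\,|q_+(ik)|^{-2}\,dk}{(b-ik)(a+ik)} .$$

In the difference, only $\beta$ and the singular part $\mu_s$ of $\mu$ remain:

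$$\langle e_b,\Delta e_a\rangle=\frac1{\overline{q_-(b)}\,q_-(a)}\left[\beta+\frac1\pi\int\frac{d\mu_s(k)}{(b-ik)(a+ik)}\right]. \tag{4.5}$$

Hence, for every $h$ with $I(h)<\infty$, *the Zeno dynamics is isometric if and only if $\beta=0$ and $\mu_s=0$.*

Next we show that $\mu_s=0$ when $h$ is locally bounded. Given $K$, there is $\delta>0$ with $|\theta|\le\pi/2-\delta$ on $[-K,K]$. Factor $M=M_1M_2$ by splitting the integral in (4.3) into $|k|\le K$ and $|k|>K$. The factor $M_2$ is analytic across the segment $(-iK,iK)$, and $|\arg M_1|\le\pi/2-\delta$.

Choose $\nu>1$ with $\nu(\pi/2-\delta)<\pi/2$. Then $|M_1|^\nu$ is bounded by a multiple of the positive harmonic function $\mathrm{Re}\,M_1^\nu$. It follows that $M(\varepsilon+ik)$ stays bounded in $L^\nu_{\rm loc}(-K,K)$ as $\varepsilon\to0$. The measure $\mu$ is the vague limit of $\mathrm{Re}\,M(\varepsilon+ik)\,dk$, so it is absolutely continuous on $(-K,K)$.

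It remains to find $\beta$. For $y>1$, Eq. (4.3) yields

$$\log\frac{|M(y)|}y=-\frac1\pi\int\left[\frac\pi2+\theta(k)\,\mathrm{sgn}\,k\right]\left[\frac{|k|}{1+k^2}-\frac{|k|}{y^2+k^2}\right]dk,$$

because the second bracket has integral $2\log y$. Both brackets are positive, and by monotone convergence

$$\beta=\exp\left\{-\frac1\pi\int\left[\frac\pi2+\arctan\frac{h(k)\,\mathrm{sgn}\,k}\lambda\right]\frac{|k|\,dk}{1+k^2}\right\}. \tag{4.6}$$

The function $\pi/2+\arctan(s/\lambda)$ lies between two positive multiples of $[1+(-s)_+]^{-1}$. Therefore $\beta>0$ exactly when $J_-<\infty$. By (4.5), $\Delta=0$ if $J_-=\infty$, and $\Delta$ has rank one if $J_-<\infty$. The latter case gives (4.2).

Replacing $h$ by $-h$ replaces $\mathcal V$ by $\mathcal V^*$ and exchanges $J_+$ with $J_-$. This gives the three cases. In case (ii), the Cayley transform $S=2\lambda R-1$ satisfies $1-S^*S=2\lambda\Delta=0$, while $1-SS^*$ has rank one. This fixes the deficiency indices. Strong convergence in (i) and (ii) follows from Lemma 1(a). ∎

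The exponential representation (4.3) is that of Aronszajn and Donoghue [14]. The test on $\beta$ has a probabilistic relative: a Lévy process creeps across a level when one of its Wiener–Hopf factors has a linear term [15].

Let us look at some consequences.

**Semibounded Hamiltonians.** If $h$ is bounded below or above, then $J_+=J_-=\infty$. Local boundedness is not needed in this case. Indeed, $\arg M$ ranges in an interval shorter than $\pi$, so the argument for $\mu_s=0$ applies to $M$ times a constant phase. The limit in Theorem 1(a) is therefore always a unitary group.

**The threshold.** Semiboundedness is far from necessary. The Hamiltonian

$$H=\mathrm{sgn}(p)\,\log^\alpha(2+|p|) \tag{4.7}$$

is unbounded in both directions for all $\alpha>0$. Its Zeno dynamics is a unitary group for $\alpha\le1$ and a proper isometric semigroup for $\alpha>1$. Every odd power law $\mathrm{sgn}(p)|p|^\alpha$, $\alpha>0$, falls in case (ii).

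**Poles at finite momentum.** For $h=1/k$, Eq. (3.2) gives $\mathcal V(T)e_a=e^{-T/a}e_a$, although $J_\pm=\infty$. Local boundedness thus cannot be dropped from Theorem 2. The general criterion is (4.5).

**Strong convergence can fail in case (iii).** Let $a_n=2^{3^n}$. Set $h=0$ for $|k|<1$, and $h=-2\pi a_n\,\mathrm{sgn}\,k$ for $4^n\le|k|<4^{n+1}$, $n\ge0$. Then $I(h)$ and $J_-(h)$ are finite, so $\mathcal V(1)$ is not isometric.

For $\tau=1/a_n$, however, $e^{-i\tau h(k)}=1$ when $|k|\ge4^n$, and $|h|\le2\pi\tau^{-1/3}$ elsewhere. Hence $\|U(\tau)-1\|\le2\pi\tau^{2/3}$, and each measurement removes a probability of at most $4\pi^2\tau^{4/3}$. Along $N=a_n$, therefore, $\|V_N(1)f\|\to\|f\|$ for every $f$. The next section shows that polynomial Hamiltonians are free of this phenomenon.

## 5. Evolution in an interval

Let now $A=(0,L)$ with $L\le\infty$, and let $h(k)=ck^m+\cdots$ be a real polynomial of degree $m\ge1$. Put $r=\lfloor m/2\rfloor$. For odd $m$, all fast waves travel in the same direction. We call $x_{\rm in}$ the end point from which they move away and $x_{\rm out}$ the other one, so that $x_{\rm in}=0$ if $c>0$ and $x_{\rm in}=L$ if $c<0$.

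**Theorem 3.** *The operators $V_N(T)$ converge strongly, uniformly for bounded $T\ge0$, to $e^{-iTH_Z}$. Here $H_Z=h(-i\partial)$ acts on the functions in the Sobolev space $W^{m,2}(A)$ that satisfy*

$$u=u'=\dots=u^{(r-1)}=0\quad\text{at each finite end point}, \tag{5.1}$$

$$u^{(r)}(x_{\rm in})=0\quad\text{if $m$ is odd and $x_{\rm in}$ is finite}. \tag{5.2}$$

*For even $m$, $H_Z$ is self-adjoint. For odd $m$, the dynamics is not unitary, and for $u(T)=e^{-iTH_Z}u$ with $u\in D(H_Z)$,*

$$\frac d{dT}\|u(T)\|^2=-|c|\,|u^{(r)}(T,x_{\rm out})|^2. \tag{5.3}$$

*The right side is zero if $x_{\rm out}=\infty$.*

*Proof.* If $m=1$, then $U$ is a translation up to a phase, $V_N(T)=EU(T)E$, and the claim is elementary [7]. Let $m\ge2$. Fix $\lambda>0$ and $f\in\mathcal H_E$, put $u_\tau=R_\tau(\lambda)f$, and let $u$ be a weak limit of $u_\tau$ along a sequence $\tau\to0$.

*Step 1: the conditions (5.1).* We have $\sigma_\tau(p)u_\tau=f+g_\tau$, where $g_\tau=-\tau^{-1}e^{-\lambda\tau}(1-E)U(\tau)u_\tau$ vanishes in $A$. Since $e^{-\lambda\tau}EU(\tau)u_\tau=u_\tau-\tau f$, unitarity gives

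$$\tau^2\|g_\tau\|^2=e^{-2\lambda\tau}\|u_\tau\|^2-\|u_\tau-\tau f\|^2\le2\tau\|u_\tau\|\,\|f\| .$$

Thus $\|g_\tau\|=O(\tau^{-1/2})$.

Put $s=m-r$. Let $\varphi\in C_c^\infty(\mathbb R)$ have vanishing derivatives of orders $0,\dots,s-1$ at the finite end points. Since $2s+1>m$, we can choose

$$\varepsilon=\tau^\alpha,\qquad\frac1{2s+1}<\alpha<\frac1m .$$

Let $\Phi=\chi_\varepsilon\varphi$, where the smooth cutoff $\chi_\varepsilon$ equals $1$ on $A$, vanishes at distance $\varepsilon$ from $A$, and has derivatives of order $j$ of size $O(\varepsilon^{-j})$. Then

$$\|(1-E)\Phi\|^2=O(\varepsilon^{2s+1})=o(\tau),$$

so $\langle\Phi,g_\tau\rangle\to0$.

Expand $U(\tau)^*\Phi$ in powers of $\tau$ up to order $n-1$. The remainder is at most $\tau^n\|H^n\Phi\|=O(\tau^{n(1-m\alpha)})$, which is $o(\tau)$ for large fixed $n$. Moreover, $EH^j\Phi=EH^j\varphi$ for all $j$. Hence $E\sigma_\tau(p)^*\Phi\to E(\lambda-iH)\varphi$ in norm. Passing to the limit in $\langle\sigma_\tau(p)^*\Phi,u_\tau\rangle=\langle\Phi,f+g_\tau\rangle$ gives

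$$\langle(\lambda-iH)\varphi,u\rangle_A=\langle\varphi,f\rangle_A. \tag{5.4}$$

Test functions supported in $A$ show that $[\lambda+ih(p)]u=f$ there, so $u\in W^{m,2}(A)$. Integration by parts in (5.4) leaves, at each finite end point, a form

$$\sum_{j+l\le m-1}b_{jl}\,\overline{\varphi^{(j)}}\,u^{(l)},\qquad b_{j,m-1-j}\ne0,$$

which must vanish. The values $\varphi^{(j)}$ with $j\ge s$ are arbitrary. Taking $j=m-1,\dots,s$ in turn gives (5.1).

*Step 2: Green's formula.* Let $v\in W^{m,2}(A)$ satisfy (5.1), so that its extension by zero lies in $W^{r,2}(\mathbb R)$. Let $Q(k)=ck^m+\cdots$ have arbitrary complex lower coefficients. For odd $m$,

$$\mathrm{Re}\langle v,iQ(p)v\rangle_A=\int\mathrm{Re}[iQ(k)]\,|\hat v|^2dk+\frac c2\Bigl[\,|v^{(r)}|^2\Bigr]_0^L, \tag{5.5}$$

where $\hat v$ is the unitary Fourier transform. Indeed, $\langle v,p^jv\rangle_A=\int k^j|\hat v|^2dk$ for $j\le2r$, while $r$ integrations by parts turn the leading term into $c\,\mathrm{Re}\langle v^{(r)},v^{(r+1)}\rangle_A$. For even $m$, the formula holds without the boundary term.

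*Step 3: odd $m\ge3$.* By reflection, three cases have to be considered.

Suppose first that $c>0$ and $L=\infty$. From (2.4), $\lambda\|u\|^2\le\mathrm{Re}\langle u,f\rangle$. From (5.5), $\mathrm{Re}\langle u,f\rangle=\lambda\|u\|^2-\frac c2|u^{(r)}(0)|^2$. Hence (5.2) holds.

For the other two cases we use the exponential weight introduced by Kato for the Korteweg–de Vries equation [16]. It is suited to our problem because it commutes with $E$. For $\eta c>0$, the polynomial

$$\Gamma_\eta(k)=\mathrm{Re}[ih(k-i\eta)]=mc\eta\,k^{m-1}+\cdots$$

is bounded below, by $-\omega$ say, and tends to $+\infty$ as $|k|\to\infty$. The lower bound is uniform for parameters between $0$ and $\eta$. We may therefore shift the contour in the Fourier integral of a $C_c^\infty$ function, and extend by density, to obtain

$$e^{-\eta x}U(\tau)e^{\eta x}=e^{-i\tau h(p-i\eta)},\qquad\|e^{-i\tau h(p-i\eta)}\|\le e^{\omega\tau}. \tag{5.6}$$

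Suppose that $v_\tau=e^{-\eta x}u_\tau$ is bounded in $L^2$. Multiply the equation $E\sigma_\tau(p)u_\tau=f$ by $e^{-\eta x}$ and take the real part of its scalar product with $v_\tau$. This gives

$$\int\rho_\tau|\hat v_\tau|^2dk\le\mathrm{Re}\langle v_\tau,e^{-\eta x}f\rangle,\qquad\rho_\tau=\frac{1-e^{-\tau(\lambda+\Gamma_\eta)}}\tau. \tag{5.7}$$

For $\tau\le1$, the functions $\rho_\tau$ are uniformly bounded below. Given $B>0$, we have $\rho_\tau\ge B/2$ whenever $\lambda+\Gamma_\eta(k)\ge B$ and $\tau\le1/B$. The high-momentum tails of $v_\tau$ are thus uniformly small as $\tau\to0$, and the sequence $v_\tau$ is precompact in $L^2_{\rm loc}$.

Let now $c<0$ and $L=\infty$. There is no condition (5.2) to prove. Take $\eta=-1$, $\lambda>\max(\omega,0)$ and $f$ of compact support. The series (2.2) and the bound (5.6) show that $v_\tau$ is bounded. Hence $u_\tau=e^{-x}v_\tau$ converges to $u$ in norm.

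Finally, let $c>0$ and $L<\infty$. For any $\eta>0$, the functions $v_\tau$ are bounded in $L^2$ and have a common bounded support. They converge in norm to $v=e^{-\eta x}u$, and so $u_\tau\to u$ in norm. Fatou's lemma in (5.7) gives

$$\int(\lambda+\Gamma_\eta)|\hat v|^2dk\le\mathrm{Re}\langle v,e^{-\eta x}f\rangle=\mathrm{Re}\langle v,[\lambda+ih(p-i\eta)]v\rangle_A .$$

Comparison with (5.5) shows that the boundary term there is nonnegative, that is,

$$|u^{(r)}(0)|\le e^{-\eta L}\,|u^{(r)}(L)| .$$

The function $u$ does not depend on $\eta$. Letting $\eta\to\infty$ proves (5.2).

*Step 4: conclusion.* For all $\lambda>0$ and $f$, every weak limit $u$ lies in $D(H_Z)$ and solves $(\lambda+iH_Z)u=f$. By (5.5) with $Q=h$, $\mathrm{Re}\langle u,iH_Zu\rangle\ge0$ on $D(H_Z)$, so the solution is unique. The Lumer–Phillips theorem shows that $e^{-iTH_Z}$ is a contraction semigroup, and $R_\tau(\lambda)\to(\lambda+iH_Z)^{-1}$ weakly. Equation (5.3) follows from (5.5).

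If $m$ is even or $x_{\rm out}=\infty$, the semigroup is isometric and Lemma 1(a) gives strong convergence. In the remaining cases Step 3 gives strong convergence of $R_\tau(\lambda)$ on a dense set, hence everywhere, and Lemma 1(b) applies.

For even $m$, the same result for $-h$ shows that both $\lambda\pm iH_Z$ are onto, so $H_Z$ is self-adjoint. For odd $m$, non-unitarity follows from (5.3) if $x_{\rm out}$ is finite, and from Theorem 2(ii) otherwise. ∎

For $p^2$ and $p^2+p$ we recover the Dirichlet conditions of [3]. For $H=p$ in $[0,1]$, the two conditions $u(0)=u(1)=0$ written there describe the compression $EHE$, and the generator retains only the first.

A less familiar case is $H=p^2+\epsilon p^3$ in $[0,1]$, with $\epsilon>0$. The measurements impose

$$u(0)=u'(0)=u(1)=0,$$

which are, up to reflection, the standard dissipative conditions of the Korteweg–de Vries equation [17]. The wave function vanishes at both walls, and yet probability is lost at the rate $\epsilon|u'(T,1)|^2$, however small $\epsilon$ is.

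## 6. Discussion

The results extend in two directions.

First, let $H=h(p_1,\dots,p_d)$ and let $E$ project onto the half-space $x_1>0$. The transverse momenta commute with $E$, so the problem is a direct integral of half-line problems. By dominated convergence, Theorems 1(a) and 2 apply fibre by fibre. For a polynomial $h$, the limit is strong, and it is unitary exactly when the degree in $p_1$ is even.

Second, one may add a bounded self-adjoint operator $W$, such as a bounded potential, whenever the convergence for $H$ is strong. Duhamel's formula gives $e^{-i\tau(H+W)}=U(\tau)-i\tau W_\tau$, with $\|W_\tau\|\le\|W\|$ and $W_\tau\to W$ strongly. For $\lambda>\|W\|$, the Neumann series shows that the new $R_\tau(\lambda)$ converges strongly to $(\lambda+iH_Z+iEWE)^{-1}$. By Lemma 1(b), the Zeno Hamiltonian is $H_Z+EWE$, and it is symmetric or self-adjoint exactly when $H_Z$ is.

We can now return to the question of [3], for translation-invariant Hamiltonians on the half-line. The existence and continuity assumptions of Misra and Sudarshan force $I(h)<\infty$, and a lower bound then gives a unitary group, in agreement with [5]. The lower bound is not, however, what separates groups from semigroups. For locally bounded $h$, the separation is made by the integrals (4.1), and a maximal symmetric Zeno Hamiltonian with no self-adjoint extension arises exactly when $J_+<\infty$.

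Unbounded Wiener–Hopf operators have been studied in their own right, through quadratic forms in the semibounded case [18] and through deficiency indices for rational symbols [19]. The compression $EHE$ can have many dissipative extensions. Equation (3.2) identifies the one that the measurements select.

Our treatment of bounded intervals is limited to polynomials, and Lemma 2 is special to scalar wave functions. Whether a test like (4.1) governs a general dispersion relation in a box, or a particle with spin, remains open.
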